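\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1:}}

\begin{document}

\begin{center}
{\LARGE\bf Lagrangian fibrations on hyperk\"ahler\\[2mm] manifolds with $b_2=4$}
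\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact hyperk\"ahler manifold of maximal holonomy, $\dim_\C M=2n$. If $b_2\geq5$, then $M$ deforms to a manifold with a Lagrangian fibration, and a classification of such $M$ has recently been announced. The only other value of $b_2$ compatible with a Lagrangian fibration is $4$. We prove that no such fibration exists when $b_2=4$ and $n$ exceeds an absolute constant. Equivalently, in large dimension the monodromy group of a hyperk\"ahler manifold with $b_2=4$ is cocompact. Together with the announced classification, this shows that the two Beauville series contain all hyperk\"ahler manifolds of large dimension which admit a Lagrangian fibration.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Monodromy and the second Betti number}

In this paper a {\bf hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $M$ such that $H^{2,0}(M)$ is spanned by a symplectic form $\sigma$. We write $\dim_\C M=2n$ and denote the Bogomolov--Beauville--Fujiki form by $q$.

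The monodromy group of $M$ is an arithmetic lattice in $O(3,b_2-3)$. Verbitsky \cite{V} showed that it acts ergodically on the period space as soon as $b_2\geq4$, and deduced that $M$ is not Kobayashi hyperbolic. One would like to know which manifolds this theory is about.

The lattice is cocompact unless $q$ has a non-zero integral isotropic vector. By the SYZ theorem \cite{EM,O1}, such a vector exists if and only if some deformation of $M$ has a Lagrangian fibration. For $b_2\geq5$ it always exists, by Meyer's theorem. Engel and Marquand \cite{EMq} have reported a classification in this range: $M$ is of type $K3^{[n]}$, $\mathrm{Kum}_n$, $OG_6$ or $OG_{10}$. For $b_2=3$ the form is definite. This leaves $b_2=4$, where $q$ might be isotropic or not. We decide this question in large dimension.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. If $M$ is a hyperk\"ahler manifold with $b_2(M)=4$ and $n\geq n_0$, then $q$ is anisotropic over $\Q$. In particular, $M$ has no Lagrangian fibration, and its monodromy group is cocompact.
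\end{theorem}

\noindent{\bf Proof:} See Subsection \ref{end}. \qed

\medskip

Combined with \cite{EMq}, this gives a statement with no hypothesis on Betti numbers.

\begin{corollary}\label{cor}
Grant the classification for $b_2\geq5$. For a hyperk\"ahler manifold $M$ of sufficiently large dimension, the following are equivalent.
\begin{description}
\item[(i)] The monodromy group of $M$ is not cocompact.
\item[(ii)] Some deformation of $M$ has a Lagrangian fibration.
\item[(iii)] $M$ is a deformation of a Hilbert scheme of points on a K3 surface or of a generalized Kummer variety. \qed
\end{description}
\end{corollary}

\begin{remark}
The proof of Theorem \ref{main} does not use \cite{EMq}. It does use the recent preprints quoted in Theorem \ref{input}. The theorem falls short of completing the classification of hyperk\"ahler manifolds. We do not compute $n_0$, and we do not exclude manifolds with an anisotropic form of rank $3$ or $4$.
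\end{remark}

\subsection{Rigid fibrations and K3 surfaces}

When $b_2=4$, the family of abelian varieties underlying a Lagrangian fibration has no moduli, so it cannot be made generic by a deformation. We work with it as it is. The proof has two halves.

In Sections \ref{lines} and \ref{K3} we show that the fibers are isogenous to Jacobians or Prym varieties of curves on a K3 surface with rational double points. Sections of the fibration over the lines of the base form a lattice with finite monodromy. Each vector of this lattice sweeps out a subvariety in every fiber, and the size of its orbit bounds the degree of the Gauss map of this subvariety. There is an orbit of size $O(n)$, which forces the subvariety to be a curve. These curves turn out to be the hyperplane sections of a surface.

The idea of recovering a surface from the dual of the discriminant appears in Sawon's work \cite{Sa}. Its formulation through the Radon transform is the starting point of \cite{EMq}, and our first half should be seen as a version of that step. Gauss maps in abelian varieties are used in the spirit of \cite{FK,GL}. Zarhin's trick was applied to Lagrangian fibrations in \cite{EFGMS}.

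In Sections \ref{smooth} and \ref{excl} we show that none of the resulting families has a smooth total space, whatever the isogeny and the torsor. The main tool is Lemma \ref{sat}: on a smooth total space, the vanishing cycles near any point of the base span a saturated sublattice. We violate this on suitable singular curves. That reducible curves produce singularities of relative Prym varieties was observed in \cite{ASF}.

\medskip

Throughout, $n$ is assumed to be sufficiently large.

\section{Lagrangian fibrations}

\subsection{The base and the general singular fibers}

\begin{theorem}\label{input}
Suppose that $q$ has a non-zero integral isotropic vector. After a deformation, $M$ is projective and has a Lagrangian fibration $\pi:M\to B$ (\cite{EM,O1,Ma2}), and $B=\PP^n$ (\cite{O2,Ki3}). Moreover:
\begin{description}
\item[(i)] $\pi$ is flat, $R^1\pi_*\cO_M\cong\Omega^1_B$, and the restriction of $H^2(M)$ to a smooth fiber has rank one (\cite{Ma1,Ma2});
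\item[(ii)] $\pi$ has no multiple fibers in codimension one, and $\pi^*\cO(1)$ is primitive (\cite{Ki2,KV1,KV2}). \qed
\end{description}
\end{theorem}

From now on we fix such a fibration with $b_2(M)=4$ and look for a contradiction. The group $\Pic(M)$ has rank $2$. Its orthogonal complement $\TT\subset H^2(M,\Q)$ has Hodge numbers $(1,0,1)$.

Let $\Delta\subset B$ be the discriminant and $B^0=B\setminus\Delta$. Let $\Lambda$ be the local system of the groups $H_1(M_b,\Z)$ on $B^0$, and $V=\Lambda\otimes\Q$. We identify $V$ with its dual by a polarization $\langle\,,\rangle$ and give it weight one.

\begin{claim}\label{irr}
The pullback of an irreducible hypersurface of $B$ is reduced and irreducible. Also, $IH^1(B,V)=\TT$.
\end{claim}

\begin{proof}
A prime divisor not dominating $B$ is $q$-orthogonal to $\pi^*\cO(1)$. Since $\Pic(M)$ has rank $2$ and $\pi^*\cO(1)$ is primitive, it belongs to some $|\pi^*\cO(k)|$. Hence it is the pullback of a hypersurface.

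In the decomposition theorem for $H^2(M)$, the summand $IH^1(B,V)$ contains $\sigma$. Two further summands are $H^2(B)$ and the invariant line in $\bigwedge^2V$. Now count dimensions.
\end{proof}

\begin{definition}
A {\bf meridian} is a small loop around a general point of $\Delta$, joined to the base point by any path. We use the same letter $g$ for its monodromy. Its {\bf vanishing lattice} is $\Van(g)=\Lambda\cap(g-1)V$.
\end{definition}

\begin{theorem}[\cite{HO,Ma1,Ki1}]\label{kod}
A reduced fiber over a general point of $\Delta$ has Kodaira type $I_k$, $II$, $III$ or $IV$. The starred types do not occur. For type $I_k$ the meridian is a transvection. For the other types it has order $6$, $4$, $3$ respectively, and $\rk(g-1)=2$. Over a transversal disc, the smooth locus of $\pi$ is the N\'eron model. \qed
\end{theorem}

\subsection{Monodromy and the discriminant}

\begin{proposition}\label{big}
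The monodromy of $V$ is Zariski dense in $Sp(V)$. Hence a very general fiber has Mumford--Tate group $GSp(V)$.
\end{proposition}

\begin{proof}
By the invariant cycle theorem, $\bigwedge^2V$ has only one invariant line. So $V_\C$ is either irreducible or equal to $V_1\oplus V_1^*$, where $V_1$ is an irreducible Lagrangian complex subvariation.

In the second case the projector to $V_1$ acts on $R^1\pi_*\cO_M=\Omega^1_B$, which is a simple bundle. Then $V_1$ has a single Hodge type, so the monodromy is finite. By Theorem \ref{kod}, it is generated on $V_1$ by complex reflections of order at least $3$. By the Shephard--Todd classification, an irreducible group of this kind has rank at most $4$.

Thus $V_\C$ is irreducible. The Hodge filtration is then not flat, so the Zariski closure of the monodromy is infinite. It is semisimple by Deligne's theorem.

It is also primitive. Blocks of dimension one would make its identity component a torus. A meridian permuting larger blocks would have $\rk(g-1)>2$ or an eigenvalue $-1$. It is tensor-indecomposable, because an operator $g'\otimes g''$ on $V'\otimes V''$ with $g'$ non-scalar satisfies $\rk(g'\otimes g''-1)\geq\dim V''$.

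By \cite[Theorem 7.1]{GS}, in dimension greater than $10$ a primitive, tensor-indecomposable closed linear group containing an element with $0<\rk(g-1)\leq2$ is finite modulo scalars or contains $SL$, $SO$ or $Sp$.
\end{proof}

\begin{lemma}\label{deg}
$\deg\Delta\leq96(n+1)$.
\end{lemma}

\begin{proof}
Let $\ell$ be a general line, with $a$ fibers of type $I_k$ and $a'$ other singular fibers. The Lie algebra of the N\'eron model over $\ell$ is $\Omega^1_B|_\ell$, so its Hodge bundle has degree $n+1$. After a semistable base change of degree $e$, the Hodge bundle has degree at most $e(n+1-a'/6)$.

Replace the fiber $A$ by $(A\times A^\vee)^4$, which is principally polarized. This multiplies the Hodge degree by $8$. The resulting curve in the perfect cone compactification meets the boundary $D$ with total multiplicity at least $ea$. Indeed, the support function of $D$ is at least $1$ on each non-zero integral semipositive form \cite{BC}. It remains to use that $12\lambda-D$ is nef, where $\lambda$ is the Hodge class \cite{SB}.
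\end{proof}

\begin{lemma}\label{nonlin}
Some component of $\Delta$ is not a hyperplane.
\end{lemma}

\begin{proof}
\step1 The form $\sigma$ identifies the Hodge bundle with $TB$. The differential of the period map is thus a non-zero algebraic section $\theta$ of $(\Omega^1)^{\otimes3}$ on $B^0$. Let $h$ be the Hodge metric on $TB$. The Schwarz lemma gives
\[ |\theta|\leq c\operatorname{tr}h/\operatorname{dist}(\cdot,\Delta) \]
with respect to the Fubini--Study metric.

Let $\omega$ be a Hodge form on $M$. The $(1,1)$-form of $h$ is a multiple of $\pi_*(\sigma\wedge\bar\sigma\wedge\omega^{n-1})$, so it is bounded by a multiple of $\pi_*\omega^{n+1}$. The latter current has continuous potentials \cite{Mo}, hence zero Lelong numbers. Therefore the integral of $\operatorname{tr}h$ over the $\varepsilon$-ball about any fixed point is $o(\varepsilon^{2n-2})$.

\step2 Suppose that $\Delta$ is a union of hyperplanes. Lift $\theta$ to $\C^{n+1}$ and take a non-zero coefficient $\varphi$. It is a rational function of degree $-3$ with poles on these hyperplanes. For a non-zero intersection $F$ of some of them, let $v_F$ be the order of $\varphi$ along $F$.

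If $v_F\leq-3$, then within distance $\varepsilon$ of a general point of $F$ there is a ball of radius $c\varepsilon$, at distance $c\varepsilon$ from $\Delta$, on which $|\varphi|\geq c\varepsilon^{-3}$. This contradicts Step 1. So $v_F\geq-2$.

\step3 The leading term of $\varphi$ along $F$ has degree $-3-v_F<0$ in the coordinates of $F$. So it has a pole along a hyperplane $F'\subset F$ of the induced arrangement, and then $v_{F'}\leq v_F-1$. Starting from $F=\C^{n+1}$ and doing this three times, we contradict Step 2.
\end{proof}

\section{Sections over lines}\label{lines}

\subsection{The Mordell--Weil lattice}

We use the following property of the Radon transform \cite{Br}: it is an equivalence between perverse sheaves on a projective space and on its dual, both taken modulo constant sheaves. In particular, for a simple perverse sheaf, the variable part of the cohomology of hyperplane sections is an irreducible local system or zero.

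For a general line $\ell\subset B$, the weak Lefschetz theorem gives an orthogonal decomposition
\[ IH^1(\ell,V)=\TT\oplus U. \]
Let $U_\Z\subset U$ be the lattice of integral classes, and $W$ the monodromy group of $U$ as $\ell$ varies.

\begin{proposition}\label{MW}
The Hodge structure $U$ has type $(1,1)$, and $0<\dim U\leq192(n+1)$. The group $W$ is finite and absolutely irreducible, already for the lines in a general plane. The group $O(U_\Z)$ contains a reflection.
\end{proposition}

\begin{proof}
By \cite{Z}, the $(0,2)$-part of $IH^1(\ell,V)$ is $H^1(\ell,\Omega^1_B|_\ell)=\C$. It is accounted for by $\TT$. So $U$ has type $(1,1)$, its polarization is definite, and $W$ is finite. Irreducibility follows from the Radon transform on a plane, and $\dim U\leq2\deg\Delta$.

Let $\ell$ go around a simple tangent to a non-linear component of $\Delta$, with meridian $g$. By Thom--Sebastiani, the vanishing cycles of this degeneration form a copy of $(g-1)V$ with monodromy $-g$. This operator has no eigenvalue $1$, so the copy splits off in $U$. Thus $W$ contains a reflection or a plane rotation of order $3$, $4$ or $6$.

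In the latter case take a rotation $r\in W$ of order $3$ or $4$. Its plane meets $U_\Z$ in a hexagonal or square lattice $N$, and $U_\Z$ projects into $(1-r)^{-1}N$. The reflection in a shortest vector of $N$ acts trivially on $(1-r)^{-1}N/N$. Hence it preserves $U_\Z$.
\end{proof}

Let $\cA=T^*B^0/\Lambda$ be the abelian scheme under which $M^0=\pi^{-1}(B^0)$ is a torsor. A multisection $\{m_i\}$ of degree $d$ defines a finite \'etale map
\begin{equation}\label{isog}
M^0\to\cA,\qquad x\mapsto\textstyle\sum_i(x-m_i).
\end{equation}
The canonical form $\sigma_\cA$ pulls back to $d\cdot\sigma$, because the trace of $\sigma$ along the multisection is a holomorphic $2$-form on $\PP^n$. Therefore $\sigma_\cA$ is holomorphic on any smooth compactification of $\cA$.

Let $\tilde G$ be a smooth projective $W$-equivariant model of the cover of the Grassmannian of lines on which $U$ becomes constant. By the Lefschetz $(1,1)$-theorem, $U$ is the rational Mordell--Weil group of $\cA|_\ell$. So each sufficiently divisible $w\in U_\Z$ gives a rational map $s_w$ over $B$ from the universal line over $\tilde G$ to $\cA$. The form $s_w^*\sigma_\cA$ is holomorphic, hence descends to a holomorphic $2$-form $\sigma_w$ on $\tilde G$. The map $w\mapsto\sigma_w$ is linear and equivariant. We regard it as a $U$-valued form $\boldsymbol\sigma$.

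The tangent space to the Grassmannian is $\operatorname{Hom}(\mathcal E,Q)$, where $\ell=\PP(\mathcal E)$ and $Q=\C^{n+1}/\mathcal E$. Since the fibers of $\cA$ are Lagrangian, $\sigma_w$ vanishes on the variety $\tilde G_b$ of lines through $b$. It follows that $\sigma_w\in\bigwedge^2\mathcal E\otimes\operatorname{Sym}^2Q^*$. So $\sigma_w$ is, up to a scalar, a quadratic form $\beta_w$ on $Q$.

Let $k(w)$ be the generic rank of $\beta_w$. It is the largest $k$ with $\sigma_w^k\neq0$. Pairing vertical vectors with arbitrary ones by $\sigma_\cA$, we see that
\begin{equation}\label{ds}
\text{the differential of } s_w:\tilde G_b\dashrightarrow\cA_b\text{ is }\ \beta_w:Q\to Q^*\subset T_b^*B.
\end{equation}

For $w\neq0$ we have $k(w)\geq1$. Otherwise the image of $s_w$ is an irreducible multisection which contains a section over a general line. By Bertini's theorem it is a section, and then $w$ is $W$-invariant.

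\begin{lemma}\label{cov}
If $\varphi:U\to U$ is a $W$-equivariant homogeneous polynomial map of degree $j\geq2$, then the $2j$-form $\varphi(\boldsymbol\sigma)$ is zero.
\end{lemma}

\begin{proof}
Let $P\subset B$ be a general plane and $P^\vee$ its variety of lines. The incidence variety $I\subset P\times P^\vee$ is a $\PP^1$-bundle over $P$, so $IH^3(I,V)=\TT(-1)^{\oplus2}$. This group contains $IH^2(P^\vee,U)$. Hence $U$ occurs at most twice among the holomorphic $2$-forms on the preimage of $P^\vee$ in $\tilde G$.

The form $\varphi(\boldsymbol\sigma)$ takes values in the Schur functor $S_{(2,\dots,2)}Q^*$ with $j$ rows. If it is non-zero, it restricts to a non-zero form of top degree over the Grassmannian of lines in a general $\PP^{j+1}$. By Kleiman's theorem, the preimage of a general $P^\vee$ in it is smooth, and the determinant of its normal bundle is the pullback of $\cO(j-1)$. Restrict the form to this surface and multiply it by the polynomials of degree $j-1$. By adjunction we obtain at least three copies of $U$ among the $2$-forms, a contradiction.
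\end{proof}

\begin{lemma}\label{orbit}
There is a non-zero $w\in U$ with $|Ww|\leq cn$ and $k(w)\leq c$, where $c$ is an absolute constant.
\end{lemma}

\begin{proof}
The reflections in $O(U_\Z)$ generate a Weyl group normalized by $W$. So $U=\bigoplus U_a$ is a sum of irreducible reflection representations, permuted transitively by $W$. Let $N_a$ be the image in $GL(U_a)$ of the stabilizer of $U_a$.

An $N_a$-equivariant map $U_a\to U_a$ extends summand by summand to a $W$-equivariant map. So Lemma \ref{cov} applies to it. In particular $f(\boldsymbol\sigma)\sigma_w=0$ for $w\in U_a$ and each $N_a$-invariant form $f$ of positive degree. There are three cases.

If $\dim U_a\leq8$, then $|N_a|$ is bounded by Minkowski's theorem. Take any $w\in U_a$. The form $\sigma_w$ is a root of $\prod_{h\in N_a}(t-\sigma_{hw})$, whose coefficients are invariants. Hence $\sigma_w^{|N_a|+1}=0$.

If $\dim U_a>8$ and the type is $B$, $C$ or $D$, then $N_a$ consists of signed permutations. Take a basis vector $w$. The map $(x_i)\mapsto(x_i^3)$ gives $\sigma_w^3=0$.

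If the type is $A_j$, then $N_a\subset\pm S_{j+1}$. Take a weight $w$ of the standard representation. Let $f$ be the mean of the $x_i^3$. The map $(x_i)\mapsto(x_i^3-f)$ gives $\sigma_w^3=f(\boldsymbol\sigma)$. Since $f^2$ is invariant, $\sigma_w^7=0$.

In each case $|Ww|$ is at most a constant times $\dim U$.
\end{proof}

\subsection{The degree of the Gauss map}

\begin{lemma}\label{gauss}
Let $A$ be an abelian $n$-fold with Mumford--Tate group $GSp_{2n}$, and $Z\subset A$ a subvariety of dimension $k$, $0<k<n$. Then a general holomorphic $1$-form $\eta$ on $A$ has at least $\binom{n-1}k$ zeros on $Z_{\rm reg}$.
\end{lemma}

\begin{proof}
\step1 Take a resolution $\tilde Z\to Z$ which dominates the Nash blow-up and is an isomorphism over $Z_{\rm reg}$. The $1$-forms from $A$ generate a locally free subsheaf $\mathcal F\subset\Omega^1_{\tilde Z}$ of rank $k$. The conormal variety of $Z$ has dimension $n-1$. So the zeros of $\eta\in H^0(\mathcal F)$ are finite in number, reduced, and lie in $Z_{\rm reg}$.

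Let $\alpha\in H^{k,0}(A)$ restrict to a form vanishing at these zeros. It suffices to show that $\alpha\in\eta\wedge H^{k-1,0}(A)$, since this subspace has codimension $\binom{n-1}k$.

The class of $\alpha$ in the hypercohomology of the Koszul complex $(\bigwedge^\bullet\mathcal F,\eta\wedge)$ is zero. So is its image in the hypercohomology of $(\Omega^\bullet_{\tilde Z},\eta\wedge)$. The spectral sequence of the latter complex degenerates at $E_2$ \cite{GL}. Therefore $\alpha|_{\tilde Z}=\eta\wedge\beta$ with $\beta\in H^{k-1,0}(\tilde Z)$.

\step2 Let $P^i\subset H^i(A,\Q)$ be the primitive part. The Hodge structure $P^k$ is irreducible, so it injects into $H^k(\tilde Z)$. Choose a retraction of Hodge structures $H^k(\tilde Z)\to P^k$. Composed with the cup product, it gives a morphism
\[ H^{k-1}(\tilde Z)\to\operatorname{Hom}(H^1(A),P^k). \]
The target is the sum of $P^{k-1}$ and of two irreducible Hodge structures which have a component of type $(k,-1)$. So the morphism lands in $P^{k-1}$, which acts by the exterior product followed by the primitive projection. Holomorphic forms are primitive. Applying the retraction to $\alpha=\eta\wedge\beta$, we get $\alpha\in\eta\wedge H^{k-1,0}(A)$.
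\end{proof}

\subsection{Construction of a surface}

Points of $B$ are hyperplanes in the dual space $B^\vee$.

\begin{theorem}\label{surface}
There are a non-degenerate surface $S\subset B^\vee$ and an absolutely irreducible rational local system $\cL$ on an open subset of $S$ with the following properties.
\begin{description}
\item[(i)] The monodromy group of $\cL$ is finite, of order bounded independently of $n$.
\item[(ii)] $V$ is the variable part of $IH^1(C,\cL)$, where $C$ runs through the hyperplane sections of $S$.
\item[(iii)] $\TT$ is the primitive part of $IH^2(S,\cL)$.
\end{description}
\end{theorem}

\begin{proof}
\step1 Take $w$ as in Lemma \ref{orbit} and a very general $b$. Let $Z\subset\cA_b$ be the image of a component of $\tilde G_b$ under $s_w$. By \eqref{ds}, $\dim Z=k(w)$, and the direction of $\ell$ at $b$ is a $1$-form on $\cA_b$ conormal to $Z$ at $s_w(\ell,b)$.

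This gives a generically finite, hence dominant, map to the conormal variety of $Z$. So a general $1$-form has at most $|Ww|$ zeros on $Z_{\rm reg}$. By Lemma \ref{gauss}, $\binom{n-1}{k(w)}\leq cn$. Since $k(w)\leq c$, we conclude that $k(w)=1$.

\step2 Write $\beta_w=p^2$ with $p\in\PP(Q^*)=\ell^\perp\subset B^\vee$. This is a rational map $p$ from $G_w=\tilde G/\operatorname{Stab}(w)$ to $B^\vee$. We claim that it is constant along the kernel of $\sigma_w$.

Write lines as $t\mapsto u+tv$, with $u,v\in\C^{n-1}$, and normalize $p=(1,p')$. The kernel is given by $p\cdot du=p\cdot dv=0$. It is integrable because $\sigma_w$ is closed. The last $n-2$ entries $u',v'$ of $u,v$ are coordinates on a leaf, and on the leaf $dp'\wedge du'=dp'\wedge dv'=0$. By Cartan's lemma, $dp'$ is a combination of the $du'$, and also of the $dv'$. So $dp'=0$. Then $p\cdot u$ and $p\cdot v$ are constant too, which proves the claim.

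Thus the image $S$ of $p$ has dimension at most $2$. It meets a general $\ell^\perp$, so it is a surface.

\step3 Let $G_w\dashrightarrow S'\to S$ be the Stein factorization. A general $s\in S'$ defines a hyperplane $\Pi_s\subset B$. The fiber of $G_w$ over $s$ is a cover of the variety of lines in $\Pi_s$. By \eqref{ds}, the corresponding sections $s_w$ sweep out a multisection over $\Pi_s$. As before, it is a section by Bertini's theorem.

We obtain a map from the family of hyperplane sections of $S'$ to $\cA$, which is non-constant on each curve. The fiber $\cA_b$ is simple, so the image curve generates it. Its tangent directions are the points $p(s)$, hence $S$ is non-degenerate and $\deg S\geq n-1$. Since $\deg(S'/S)\deg S\leq|Ww|$, the degree of $S'\to S$ is bounded.

The local system $V$ is a quotient of the first homology of these curves. Decompose the direct image of $\Q_{S'}$ into irreducible summands and apply the Radon transform. This gives (i) and (ii). The universal hyperplane section is a $\PP^{n-1}$-bundle over $S$. Computing its $IH^2$ with coefficients in $\cL$ through both projections gives (iii).
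\end{proof}

\section{The K3 surface}\label{K3}

Let $\bar S$ be the normalization of $S$. We denote the hyperplane class on any model or cover by $H$. Note that $H^2\geq n-1$.

\begin{theorem}\label{k3}
The local system $\cL$ has rank one. Let $\bar Y\to\bar S$ be the normal cover of degree $1$ or $2$ which trivializes it. Then $\bar Y$ has rational double points, and its minimal resolution $Y$ is a K3 surface with transcendental part $\TT$. We have $B=|H|$ on $\bar S$ and $V=IH^1(C,\cL)$. There are three cases.
\begin{description}
\item[(J)] $\cL$ is trivial. The space $\Pic(Y)_\Q$ is spanned by $H$ and the curves contracted in $\bar Y$.
\item[(S)] $\cL$ is non-trivial and $S$ is a smooth rational scroll $\mathbb F_e$, $e\leq4$.
\item[(P)] $\cL$ is non-trivial and $S$ is not covered by lines.
\end{description}
In cases (S) and (P) the covering involution $\iota$ is anti-symplectic, and every anti-invariant class in $\Pic(Y)_\Q$ is a combination of contracted curves.
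\end{theorem}

The proof occupies this section. Let $\cK$ be the $\cL$-part of the direct image of the canonical sheaf of a resolved Galois cover trivializing $\cL$. Its rank is $\rk\cL$. By Theorem \ref{surface}, $H^0(\cK)$ is spanned by one form $\tau$.

Put $r=h^1(\cK)$. A general hyperplane section carries $n+r$ holomorphic $1$-forms with values in $\cL$. Since $H^1(\cK(H))=0$ by \cite{Ko}, adjunction gives $h^0(\cK(H))=n+1$. Therefore
\begin{equation}\label{key}
H^0(\cK(H))=\tau\cdot H^0(B^\vee,\cO(1)),\qquad h^0(\bar S,H)=n+1.
\end{equation}

We shall prove that $\rk\cL=1$ and that $\tau$ vanishes along no curve of $\bar Y$. Then $\bar Y$ has canonical singularities and trivial canonical class, so $Y$ is a K3 or an abelian surface. For an abelian surface, $\TT$ would have rank $5$ or $4$. The assertions on $\Pic(Y)$ follow because $\TT$ contains no classes of type $(1,1)$.

\subsection{Surfaces covered by lines}

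Suppose that $S$ is covered by lines. It is the birational image of a geometrically ruled surface $f:\hat S\to C_0$. Let $F$ be a ruling, $g_0$ the genus of $C_0$, and $s$ a section of minimal square $-e$.

\step1 The sections of $\cK(H)$ surject onto $H^0(F,\cK(H))$ for general $F$. If $e\leq0$, then $H-F$ is nef and big, and this follows from the vanishing theorem. Otherwise $H\equiv s+aF$ with $a\geq H^2/2$, and
\[ H-F-\varepsilon s\equiv(1-\varepsilon)H+(\varepsilon a-1)F. \]
Fix $\varepsilon$ smaller than the inverse of the order of the monodromy group of $\cL$. The right-hand side is nef and big. On the Galois cover, the multiplier ideal of $\varepsilon s$ is trivial near $F$. So Nadel's vanishing theorem applies.

By \eqref{key}, $h^0(F,\cK(H))=2$. The restriction $\cL|_F$ has no invariants, since otherwise it would be trivial and $\tau$ would vanish. So $\cK|_F=\bigoplus\cO(a_i)$ with all $a_i\geq-1$ and some $a_i\geq0$. It follows that $\rk\cL=1$ and $\cK|_F=\cO$.

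Let $R\subset\hat S$ be the branch curve. The divisor of $\tau$ is vertical, and $K_{\hat S}+R/2\equiv zF$ for an integer $z\geq0$. We have to show that $z=0$.

\step2 By \cite{Ko}, the line bundle $N=f_*\cK$ has degree at least $2g_0-2$, and $R^1f_*\cK$ is torsion-free, hence zero. Since $h^0(N)=1$, we get $g_0\leq2$ and $r=h^1(N)\leq1$. If $r=1$, then $g_0=1$.

Riemann--Roch on a hyperplane section $C\cong C_0$ gives
\[ n+r=H^2+z+1-g_0,\qquad n\leq h^0(C,H)=H^2+1-g_0. \]
So $z\leq r$. As $R$ is reduced, either $e\leq0$ or $R\cdot s\geq-e$. The latter reads $e\leq4-4g_0+2z\leq4$.

Since $H^2$ is large, $H$ is very ample and has no higher cohomology. So $n+1=H^2+2-2g_0$ by \eqref{key}. This gives $z=r-g_0\leq0$. We are in case (S).

\subsection{Surfaces not covered by lines}

Now the dual variety of $S$ is a hypersurface. By the Picard--Lefschetz formula and the Radon transform, its meridian is unipotent with $\rk(g-1)=\rk\cL$. Theorem \ref{kod} gives $\rk\cL=1$.

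The surface $Y$ carries the form $\tau$, so it is not uniruled. Hence
\begin{equation}\label{nocover}
Y\text{ is not covered by curves of }H\text{-degree at most }2.
\end{equation}
Indeed, such curves would be rational or would map onto lines.

\begin{lemma}\label{contr}
Every curve $\Theta\subset Y$ contracted in $\bar Y$ satisfies $\Theta^2\geq-10$.
\end{lemma}

\begin{proof}
Let $x\in S$ be its image, and $C_x=\{h_0=0\}\subset\bar S$ a general section through $x$. Since $S$ is not a cone, $C_x$ is integral. It is the image of the moving part of a linear system which is nef and big on a blow-up.

For linear forms $h$ vanishing at $x$, the residues of $\tau h/h_0$ give $n-1$ independent $\cL$-valued forms on the normalization of $C_x$. They lie in the kernel of the map to $H^1(\cK)$, which is onto by Kawamata--Viehweg vanishing. So there are at least $n-1+r$ such forms. Compared with a general section, the number drops by at most one.

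The drop is a sum of local terms $\delta+(m-m')/2$. Here $\delta$ is the delta invariant of $C_x$ at a point, $m$ is the number of branch points of a nearby section near this point, and $m'$ is the number of branches of $C_x$ on which $\cL$ ramifies. We have $m'\leq\delta+1$, and $m'\leq m$ if $\delta=0$. So each term is non-negative and at least $(\delta-1)/2$. Hence $\delta\leq3$, and the preimage of $C_x$ in $\bar Y$ has delta invariant at most $4$ at each point.

Let $Z\geq\Theta$ be the exceptional part of its pullback to $Y$ over the point in question. Comparing arithmetic genera, $(K_Y\cdot Z-Z^2)/2\leq4$. On the minimal resolution $K_Y$ is non-negative on contracted curves. So $K_Y\cdot\Theta\leq8$, and adjunction finishes the proof.
\end{proof}

We use Reider's theorem \cite{Re} in the following form. Let $H$ be nef, $H^2\geq10$, and let $\zeta$ be a set of one or two points which is minimal among those not separated by $K_Y+H$. Then $\zeta$ lies on an effective divisor $E$ with
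\[ H\cdot E-|\zeta|\leq E^2\leq0, \]
and $\zeta$ is not separated by $H^0(E,K_Y+H)$ either. The last assertion is Serre dual to the fact that Reider's extension of $I_\zeta(H)$ splits over $\cO(H-E)$.

Suppose that $\tau$ vanishes on a curve $\Gamma$ with $H\cdot\Gamma>0$, and let $y\in\Gamma$ be general.

\step1 If $\cL$ is trivial, $y$ is a base point of $K_Y+H$ by \eqref{key}. The same holds if $\iota$ fixes $\Gamma$ pointwise, since invariant $2$-forms vanish on a fixed curve. Otherwise $\{y,\iota y\}$ is not separated, as all anti-invariant sections vanish there.

Reider's divisor $E$ contains a curve of degree $1$ or $2$ through each point of $\zeta$. By \eqref{nocover}, for general $y$ this curve is $\Gamma$ or $\iota\Gamma$. It follows that $H\cdot E=|\zeta|$ and $E^2=0$. Up to contracted curves, $E$ is $\Gamma$ or $\Gamma\cup\iota\Gamma$.

\step2 The divisor $E$ is orthogonal to each contracted curve $\Theta$. Otherwise one of the classes $\Theta\pm10E$ would have positive square and bounded degree. For large $H^2$ this contradicts the Hodge index theorem. For the same reason any two divisors $E$ as above are orthogonal, and $E\equiv\iota E$.

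Therefore $E$ is orthogonal to its own components and to all components of the divisor of $\tau$. So $E$ is the pullback of a nef divisor $E_0$ on the minimal model $Y_0$, with $E_0^2=K_{Y_0}\cdot E_0=0$. By the classification of surfaces, $E_0$ is a combination of fibers of a genus one fibration.

\step3 By \eqref{nocover}, a fiber has degree at least $3$. Hence $E_0=\sum j_iF_i$, where $m_iF_i$ are multiple fibers and $j_i<m_i$. By the canonical bundle formula, $K_{Y_0}|_{E_0}$ is an extension of the non-trivial torsion bundles $\cO_{F_i}(-jF_i)$, $1\leq j\leq j_i$. So $K_Y|_E$ has no cohomology.

For a general hyperplane section $\tilde C\supset\zeta$, the restriction of $H^0(E,K_Y+H)$ to the finite scheme $\tilde C\cap E$ is then bijective. So $\zeta$ is separated, a contradiction. Theorem \ref{k3} is proved. \qed

\section{Vanishing cycles on a smooth total space}\label{smooth}

We now know $V$, but neither the lattice $\Lambda\subset V$ nor the torsor $M^0$. In this section we find what the smoothness of $M$ says about $\Lambda$.

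For $b\in B$, let $B_b$ be a small ball about $b$. The {\bf local group} at $b$ is $\pi_1(B_b\setminus\Delta)$. It is generated by the {\bf local meridians}. Let $V_b=\sum(g-1)V$, the sum being taken over these. We write $\tilde C_b\subset Y$ for the hyperplane section defined by $b$.

\begin{lemma}\label{pure}
The vanishing lattices generate $\Lambda$. The kernel of the map $\Lambda\to H_1(\pi^{-1}B_b,\Z)$ lies in the sum of the vanishing lattices of the local meridians.
\end{lemma}

\begin{proof}
Let $\varphi:\Lambda\to\Q/\Z$ kill the lattices in question. Near a general singular fiber, which is reduced, the first homology of the total space is the quotient of $\Lambda$ by a subgroup of $\Van(g)$. So $\varphi$ is a section of $R^1\pi_*(\Q/\Z)$ outside a subset of codimension $2$. Removing this subset and its preimage does not change $H^1$ or $H^2$, since $B$ and $M$ are smooth and $\pi$ is flat.

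The obstruction to lifting $\varphi$ to a class on the total space lies in the kernel of $\pi^*$ on $H^2(\cdot,\Q/\Z)$. This kernel is zero for $B_b$. It is also zero for $B$, because $\pi^*\cO(1)$ is primitive. This proves the second assertion. The first follows because $M$ is simply connected.
\end{proof}

By \eqref{isog}, $M^0$ is a flat bundle of real tori, with monodromy acting by rational affine maps. By Theorem \ref{kod}, each meridian has a fixed point on the torus, and the components of its fixed set correspond to the components of the singular fiber.

A character $\chi\in\operatorname{Hom}(\Lambda,\Z)$ defines an affine function from the torus to $\R/\Z$. Suppose that $\chi$ is invariant under a local group. Each local meridian changes the function by a constant, and has a fixed point. Therefore
\begin{equation}\label{inv}
\text{the function defined by }\chi\text{ is invariant under the local group.}
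\end{equation}

\begin{lemma}\label{sat}
The space $V_b$ is the kernel of the specialization $V\to H_1(\tilde C_b,\Q)$. The lattice $\Lambda\cap V_b$ is generated by the vanishing lattices of the local meridians.
\end{lemma}

\begin{proof}
Let $h$ be the monodromy around $b$ on a general line through $b$. Apply the local invariant cycle theorem to the corresponding pencil on $Y$. It shows that each $h$-invariant cohomology class comes from $H^1(\tilde C_b)$. Such a class is invariant under the whole local group. Dually, $(h-1)V=V_b$ is the kernel of the specialization.

By \eqref{inv}, $h$ preserves the function defined by every $h$-invariant character. So $h$ has a rational fixed point $x$ on the torus. Let $\lambda=(h-1)v\in\Lambda\cap V_b$ with $v\in V$. Then $x+v$ is another rational fixed point.

The two points define algebraic sections over the punctured disc, which extend to the disc because $\pi$ is proper. Their boundary loops are thus zero in $H_1(\pi^{-1}B_b,\Z)$. These loops differ by $\pm\lambda$. Now apply Lemma \ref{pure}.
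\end{proof}

\begin{lemma}\label{comp}
Let $\Pi\subset\Delta$ be a hyperplane whose meridian $g$ is a transvection along $\delta$. Suppose that $\delta$ is invariant under the local group at each point of $\Pi$ outside a hyperplane $\Pi'\subset\Pi$. Then $\Van(g)=(g-1)\Lambda$.
\end{lemma}

\begin{proof}
Let $k$ be the index of $(g-1)\Lambda$ in $\Van(g)$, and $\chi$ the primitive multiple of $\langle\cdot,\delta\rangle$. The fixed set of $g$ consists of $k$ level sets of $\chi$. So the components of the fibers form a cover of degree $k$ of an open subset of $\Pi$. It is connected by Claim \ref{irr}. By \eqref{inv}, it is trivial near each point of $\Pi\setminus\Pi'\cong\C^{n-1}$. Hence $k=1$.
\end{proof}

\begin{remark}\label{cone}
Let $\Delta'\subset B$ be a hypersurface, and $\Delta''$ a union of some of its components which are cones with vertex $b$. The local group of $\Delta'$ at $b$ surjects onto $\pi_1(B\setminus\Delta'')$. So $\pi_1(B\setminus\Delta')$ is generated by this local group and all meridians of the remaining components.
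\end{remark}

\section{Exclusion of the three cases}\label{excl}

\subsection{Jacobians}

In cases (J) and (S) we have $V=L\otimes\Q$, where $L=H_1(\tilde C,\Z)$ and $\tilde C\subset Y$ is a smooth hyperplane section. We take the intersection form of $L$ as the polarization. In case (J), $H$ embeds $\bar Y$ \cite{SD}.

Each singular point $y\in\bar Y$ defines a hyperplane $\Pi_y\subset\Delta$. A point of type $D$ or $E$ would give a monodromy of starred Kodaira type. So $y$ has type $A_{j_y}$, and the meridian of $\Pi_y$ acts by
\[ v\mapsto v+(j_y+1)\langle v,\delta_y\rangle\delta_y, \]
where $\delta_y$ is the loop which shrinks to the node at $y$.

Since $\rk\TT=2$, the sum of the $j_y$ is $19$ in case (J) and $18$ in case (S). A K3 surface has at most $16$ disjoint smooth rational curves \cite{Ni}. So we can fix a singular point $x$ with $j_x\geq2$.

A class $u\in H^2(Y,\Z)$ has an image $k_y(u)$ in the discriminant group $\Z/(j_y+1)$ of each singular point. There is a class with
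\begin{equation}\label{u}
2k_x(u)\neq0.
\end{equation}
Indeed, otherwise the unimodular lattice $H^2(Y,\Z)$ would contain twice the first fundamental weight of $A_{j_x}$. Its square $-4j_x/(j_x+1)$ is not an even integer. Fix a prime $p$ at which \eqref{u} holds.

Let $L_0$ be the kernel of $L\to H_1(\bar Y_{\rm reg},\Z)$. A general pencil shows that $L_0$ is generated by the conjugates of the $(j_y+1)\delta_y$ and of the loops vanishing at nodes in $\bar Y_{\rm reg}$. Removing neighbourhoods of the singular points from a cycle representing $u$, we find, for suitable orientations,
\begin{equation}\label{rel}
\textstyle\sum_yk_y(u)\delta_y\in L_0.
\end{equation}

\begin{lemma}\label{member}
There are a class $u$ satisfying \eqref{u} at $p$ and an irreducible hyperplane section of $\bar Y$ which has nodes at all points $y$ with $k_y(u)\neq0$. Its only singularities are nodes at singular points of $\bar Y$. In case (J) it passes through all of them.
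\end{lemma}

\begin{proof}
{\bf Case (J).} Let $Z$ be the sum of the contracted curves. They span a lattice of bounded discriminant, whose orthogonal complement in $\Pic(Y)$ has rank one. So a class $D$ with $D\cdot H>0$ has $D\cdot H\geq c\sqrt{H^2}$, with $c>0$ absolute. If also $D^2\geq-2$, then $|D\cdot Z|=O(1+D\cdot H/\sqrt{H^2})$.

Thus $H-Z$ is nef and big, and has large degree on all isotropic classes. By \cite{SD} it has no base points. Its general member is the required section.

{\bf Case (S).} The ruling induces a genus one fibration on $Y$ with fiber $F$. Each fiber has exactly one non-contracted component, because the class group of $\bar Y$ has rank $2$. Hence a ruling not contained in the branch curve $R$ passes through at most one singular point: with two, its preimage would split.

The classes with $u\cdot F=1$ generate $H^2(Y,\Z)$, so we may assume that $u\cdot F=1$. Over a ruling contained in $R$, add components of the fiber to $u$ until it meets only one of them. This does not change $2k_x(u)$, since twice the non-contracted component is Cartier on $\bar Y$.

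Now the points with $k_y(u)\neq0$ lie on distinct rulings, and there are at most $18$ of them. Take a general section through these points.
\end{proof}

\begin{lemma}\label{latt}
After rescaling $\Lambda$ and localizing at $p$, we have $2L_0\subset\Lambda\subset L$.
\end{lemma}

\begin{proof}
{\bf Case (J).} The loops vanishing at nodes in $\bar Y_{\rm reg}$ are all conjugate. Rescale so that they are primitive in $\Lambda$, and let $L_1$ be their span. By the Picard--Lefschetz formula, $\langle\Lambda,L_1\rangle\subset\Z$.

Take the disjoint loops $\delta_y$ near the section of Lemma \ref{member}. By Remark \ref{cone}, $L_1+\sum\Z\delta_y$ is invariant under the monodromy. So it contains all vanishing cycles of a pencil on $Y$, and equals $L$. Since $L$ is unimodular, $\langle L_1,\delta_y\rangle=\Z$.

It follows that $(j_y+1)\delta_y\in L_1$, so $L_1=L_0$. It also follows that $\Lambda\cap\Q\delta_y\subset\Z\delta_y$. By Lemma \ref{pure}, $\Lambda\subset L$.

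{\bf Case (S).} Here $\tilde C$ is hyperelliptic, branched over $C\cap R$. Apart from the hyperplanes $\Pi_y$, the discriminant has two kinds of components. A tangency with a horizontal component of $R$ gives a Dehn twist along a loop $s$, the lift of an arc between two branch points. A section containing a ruling gives the square of a Dehn twist along a loop $\gamma$. We need three intersection numbers.
\begin{description}
\item[(a)] Each horizontal component of $R$ has a loop $s$ with $\langle s,\gamma\rangle=\pm1$. To see this, move the node of a reducible section onto this component. Then $\tilde C$ acquires a tacnode, and $\gamma,s,\iota\gamma$ is its chain of vanishing cycles.
\item[(b)] For each $y$ there is a loop $s$ with $\langle s,\delta_y\rangle=\pm1$. To see this, tilt a section through $y$ towards a tangent direction of $R$. The nearby branch points are the roots of $(t_0+t_1z+z^m)^2=z^{j_y+1}$, with parameters $t_0,t_1$. Here $m=2$, or $m=(j_y+1)/2$ if $R$ contains a ruling tangent to its other branch. A third root collides with one end of the arc of $\delta_y$ in a simple tangency, and the two arcs are consecutive.
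\item[(c)] Any two horizontal components of $R$ have loops with $\langle s,s'\rangle=\pm2$. Near a section containing a double ruling, the curve $C$ is a double cover of this ruling. Moving one of its branch points onto $R$ gives tangencies, whose arcs cross each other once.
\end{description}
Rescale so that $\Lambda\subset L$ and $\Lambda\not\subset pL$. By Lemma \ref{pure}, $\Lambda$ contains one of the loops $s,\gamma,\delta_y$. By (a) and (b), it contains some $s$. By (a) and (c), it contains $2\gamma$ and all $2s'$. By (b), it contains all $2(j_y+1)\delta_y$.
\end{proof}

\begin{proposition}\label{JS}
Cases (J) and (S) do not occur.
\end{proposition}

\begin{proof}
Since $j_x\geq2$, a section through $x$ has a node there unless it contains one particular tangent direction. So Lemma \ref{comp} applies to $\Pi_x$. By Lemma \ref{latt}, the vanishing lattice of $\Pi_x$ lies in $(j_x+1)\Z_{(p)}\delta_x$.

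Let $b$ be the section of Lemma \ref{member}. Near $b$ the discriminant consists of hyperplanes $\Pi_y$. Their loops $\delta_y$ are independent, since the section is irreducible. By \eqref{rel} and Lemma \ref{latt}, $2\sum k_y(u)\delta_y$ lies in $\Lambda\cap V_b$, localized at $p$. By Lemma \ref{sat}, $j_x+1$ divides $2k_x(u)$ at $p$. This contradicts \eqref{u}.
\end{proof}

\subsection{Prym varieties}\label{end}

Suppose that case (P) occurs for infinitely many $n$. Let $\Sigma=Y/\iota$. It is a smooth surface, with branch curve $R\in|-2K_\Sigma|$. We call a curve on $\Sigma$ {\bf non-split} if it is not contained in $R$ and its preimage in $Y$ is irreducible.

The lattice $\Pic(Y)$ has rank $20$. Up to finite index it is the sum of the invariant lattice, which is $2$-elementary, and the span of the classes $\Theta-\iota\Theta$ of contracted curves. So its discriminant is bounded. By \cite{SI,St}, there are only finitely many such pairs $(Y,\iota)$, and we may assume that $\Sigma$ is fixed. The invariant lattice contains $H$ and the classes $\Theta+\iota\Theta$, so it has rank at least $11$. Hence $\Sigma$ is not an Enriques surface, and it is rational.

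By \cite{To}, the automorphism group of $(\Sigma,R/2)$ has a rational polyhedral fundamental domain on the nef effective cone. Nef classes on $\Sigma$ are semiample. Write $H$ in terms of the generators of this domain, and pass to a subsequence in which each coefficient is constant or unbounded. We arrive at one of two situations, with $H_0$ fixed and $a\to\infty$:
\begin{description}
\item[(1)] $H=H_0+aN+N'$, where $N$ is a fixed big class, and $N,N'$ have no base points;
\item[(2)] $H=H_0+aF$, where $F$ is the fiber of a fixed fibration $\Sigma\to\PP^1$.
\end{description}
In (2), either $F$ is rational with $F\cdot R=4$ and $H\cdot F\geq2$, or $F$ has genus one with $F\cdot R=0$ and $H\cdot F\geq3$. The inequalities hold because $\Sigma\to S$ is birational and $S$ is not covered by lines.

Choose a fixed reduced curve $Z\subset\Sigma$ outside which $|H|$ is an embedding for all large $a$. In (1), let it contain $R$ and the curves orthogonal to $N$. In (2), take it vertical and let it contain the vertical part of $R$.

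\begin{lemma}\label{curve}
For large $a$ there is a divisor $C_b\in|H|$ containing $Z$, with two non-split components $D,C_1$ of multiplicity one, such that:
\begin{description}
\item[(i)] $Y\to\Sigma$ induces an unramified double cover of the normalization of $D$;
\item[(ii)] $D$ is joined to $C_1$ by a path in $C_b$ which meets the singular locus of $C_b$ only at one or two ordinary nodes. These lie off $R$, at points where $\Sigma\to S$ is an immersion.
\end{description}
\end{lemma}

\begin{proof}
{\bf Case 1:} situation (1), or (2) with $F$ rational. In (1), choose any ruling of $\Sigma$ and call its fiber $F$. Then $Y$ is a genus one curve over $\C(t)$, on which $\iota$ acts as a reflection.

A general section of the ruling of large degree lifts to a point $p_1$ of $Y$ over $\C(t,\sqrt{f_1})$, with $f_1$ not a square. Let $y^2=x^3+Ax+A'$ be the Jacobian of $Y$. Setting $x=m(t)$ gives a point $p_2$ of the Jacobian over $\C(t,\sqrt{f_2})$. For general $m$, the two quadratic extensions have disjoint non-empty branch loci.

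The point $p_1+p_2$ has four distinct conjugates, and changing both square roots acts on it as $\iota$. Its image is therefore a bisection $D\subset\Sigma$ with function field $\C(t,\sqrt{f_1f_2})$. The biquadratic field is unramified over this field, which gives (i). We may assume that $D\not\subset Z$.

For large $a$ the system $|H-D-F-Z|$ has a member not containing $D$. In (2) this uses $H\cdot F\geq2$. Add to this member $D$, $Z$ and a general fiber $C_1$.

\smallskip
In the remaining cases $F$ has genus one. The involution $\iota$ is anti-symplectic, so it cannot act by fiberwise translations. Hence $Y$ is obtained from $\Sigma$ by a base change $\sqrt t$. A K3 surface has no multiple fibers. So the rational surface $\Sigma$ has either a section or a double fiber over $t=0$.

\smallskip
{\bf Case 2:} there is a section. In a Weierstrass equation of $\Sigma$, let $D$ be the bisection $x=m(t)$, where $m$ is general with poles of large odd order at $0$ and $\infty$. It ramifies over $0$, over $\infty$ and elsewhere. So it is non-split and satisfies (i).

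The class $H-D-F-Z$ has positive degree on $F$. The horizontal part $C_1$ of its general member is integral. It is non-split: this is clear if it is a section, and follows from Bertini's theorem otherwise. Add to this member $D$, $Z$ and a general fiber, and join $D$ to $C_1$ through this fiber.

\smallskip
{\bf Case 3:} there is a double fiber $2D$. The involution acts freely on the fiber of $Y$ over it. If this fiber were singular, it would have a non-contracted rational component $\Gamma\neq\iota\Gamma$. Contracted curves are vertical, so $\Gamma-\iota\Gamma$ would not be a combination of them. This contradicts Theorem \ref{k3}.

So $D$ is smooth, non-split and satisfies (i). Let $Z'=Z\cup D$. For large $a$ the system $|H-Z'|$ cuts out a complete system of degree at least $2$ on $D$. The horizontal part $C_1$ of its general member is non-split by Bertini's theorem, and meets $D$ transversally at general points. The map to $S$ is an immersion there, because $H\cdot D>0$ and some section of $H$ vanishes simply along $D$.
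\end{proof}

Let $C\subset\Sigma$ be a smooth member near $C_b$, and $\Z^-$ the sign local system on $\Sigma\setminus R$. Let $L$ be the image of $H_1(C\setminus R,\Z^-)$ in $V$. We take the twisted intersection form as the polarization.

A node off $R$, at a point where $\Sigma\to S$ is an immersion, has a vanishing loop $\epsilon\in L$. These loops belong to the dual variety of $S$, so they are conjugate up to sign. Rescale $\Lambda$ so that they are primitive in it. Let $L_1\subset\Lambda$ be their span.

\step1 {\it A class $\xi$.} Since $D$ and $C_1$ are non-split, each carries a loop on which $\Z^-$ has monodromy $-1$. Join the two loops by the path of Lemma \ref{curve}, taken with coefficient $2$. This is a twisted cycle, and it lifts to a class $\xi\in L$.

Each node on the path defines a local branch of the dual variety of $S$. Its vanishing lattice is $\Z\epsilon$, and $\langle\xi,\epsilon\rangle=\pm2$. The loop $\epsilon$ is invariant under the local group, hence orthogonal to $V_b$. The local group changes $\xi$ only by multiples of these loops.

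Along any other local branch of $\Delta$, the family of curves is topologically trivial near the support of $\xi$. So $\xi$ is orthogonal to all other local vanishing lattices. By Lemma \ref{sat},
\begin{equation}\label{even}
\langle\xi,\Lambda\cap V_b\rangle\subset2\Z.
\end{equation}

\step2 {\it A class $\lambda$.} Let $\bar D$ be the normalization of $D$. Remove from it small discs around the points where $C_b$ is singular or meets $R$. The result $D^\circ$ embeds in $C\setminus R$. Let $k_1,\dots,k_m$ be its boundary loops, with $k_1$ at the node where the path leaves $D$.

By (i), $\Z^-$ extends to a non-trivial local system on $\bar D$. So $H_2(\bar D,\Z^-)=0$, and the torsion of $H_1(\bar D,\Z^-)$ is $\Z/2$. Lift the torsion class to $\lambda\in H_1(D^\circ,\Z^-)$. Then $2\lambda=\sum c_ik_i$, and not all $c_i$ are even. The only relation among the $k_i$ modulo $2$ is their sum, so all $c_i$ are odd.

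Thus $\lambda\in L\cap V_b$, and $\langle\xi,\lambda\rangle=\pm c_1$ is odd. It remains to move $\lambda$ into $\Lambda$.

\step3 We have $H_1(\Sigma\setminus R,\Z^-)=0$. Indeed, $Y$ is simply connected, so this group is generated by the squares of the small loops around $R$. These are twisted boundaries.

Take a general pencil in $|H|$. For each special member, consider the kernel of the map from $H_1(C\setminus R,\Z^-)$ to the twisted homology of a neighbourhood of this member with $R$ removed. By van Kampen's theorem, these kernels generate $L$. They are of three kinds.
\begin{itemize}
\item A member with a node off $Z\cup R$ gives $\Z\epsilon\subset L_1$.
\item A member tangent to a component of $R$ outside $Z$ gives the loop $s$ around two branch points. This occurs only in (2) with $F$ rational. Consider a member containing a fiber, with its node on this component. Its preimage has a tacnode, as in (a) above. So the meridian of $s$ sends some $\epsilon$ to $\epsilon\pm s$, and $s\in L_1$.
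\item The remaining members are special along $Z$. They lie on the dual varieties of points and curves in the image of $Z$. Since $C_b\supset Z$, these dual varieties are cones with vertex $b$.
\end{itemize}
Let $L_2\subset L$ be the span of the kernels of the third kind attached to local meridians at $b$. By the local invariant cycle theorem, each such kernel lies in the corresponding space $(g-1)V$. So $L_2\subset V_b$, and $\langle\xi,L_2\rangle=0$ by Step 1.

The subgroup $L_1+L_2$ is preserved by the local group, and by all meridians of the first two kinds. By Remark \ref{cone}, it is preserved by the whole monodromy group. Hence it contains all the kernels, and $L=L_1+L_2$.

Write $\lambda=\lambda_1+\lambda_2$ with $\lambda_i\in L_i$. Then $\lambda_1\in\Lambda\cap V_b$, and $\langle\xi,\lambda_1\rangle$ is odd. This contradicts \eqref{even}.

\medskip

Thus case (P) occurs for at most finitely many $n$. Together with Theorems \ref{input} and \ref{k3} and Proposition \ref{JS}, this proves Theorem \ref{main}. \qed

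\end{document}
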